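\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,indentfirst}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\meas}{Meas}
\newcommand{\I}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}
\title{Averaging method for almost periodic response solutions:\\ the arithmetic threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.}
We study for which frequency modules, finitely generated or not, a non-hyperbolic equilibrium of an averaged system gives rise to response solutions. The answer is governed by a covering radius of the module, which takes the place of the usual small divisor. If these radii satisfy a weak summability condition, response solutions exist for a set of parameters of density one. If they are exponentially small infinitely often, there is a linear planar system with no bounded solution for any value of the parameter. In particular, analytic averaging holds for every pair of frequencies and for almost every infinite sequence of frequencies with suitable weights. For three or more frequencies it holds with divisors as small as $\exp(-|k|/\log\cdots\log|k|)$, but it can fail with divisors $e^{-\beta|k|}$ for any $\beta>0$. In Gevrey classes we obtain a necessary and sufficient condition. No Hamiltonian or reversible structure is assumed.

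\section{Introduction and main results}
The averaging method of Krylov and Bogolyubov compares the system
\begin{equation}\label{sys}
\dot x=\varepsilon f(t,x,\varepsilon),\qquad x\in\R^n,
\end{equation}
with $\dot x=\varepsilon\overline f(x)$, where $\overline f$ is the time average of $f(\cdot,x,0)$. One of its main uses is to find \emph{response solutions}, that is, almost periodic solutions whose frequencies lie in the frequency module of $f$. Let $\overline f(x_0)=0$ and $A=\partial_x\overline f(x_0)$. For periodic $f$, a response solution near $x_0$ exists for small $\varepsilon$ as soon as $A$ is invertible. For almost periodic $f$, the classical theorem requires $A$ to be hyperbolic; see \cite[Chapter V]{Hale}.

Purely imaginary eigenvalues of $A$ produce small divisors. Building on Jorba and Sim\'o \cite{JS}, Xing, Li and Ji \cite{XLJ} treated analytic quasi-periodic systems with a Diophantine frequency vector. They obtained response solutions for most small $\varepsilon$ when the eigenvalues of $A$ are nonzero and distinct, and they asked whether the method extends to almost periodic systems. We answer this question with a criterion on the frequency module. The criterion also shows how much arithmetic is needed in the quasi-periodic case.

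Let $\Gamma\ne\{0\}$ be an additive subgroup of $\R$. A \emph{length} on $\Gamma$ is a subadditive function $\ell$ such that $\ell(0)=0$, $\ell(-\nu)=\ell(\nu)\ge1$ for $\nu\neq0$, and the sets $\Gamma_N=\{\nu:\ell(\nu)\le N\}$ are finite. We write $V(N)=\#\Gamma_N$ and always assume $\log V(N)=o(N)$. Thus $\sum_\nu e^{-s\ell(\nu)}<\infty$ for all $s>0$. Let $\cA_\sigma$ be the Banach algebra of almost periodic functions
$$u(t)=\sum_{\nu\in\Gamma}u_\nu e^{\I\nu t},\qquad \|u\|_\sigma=\sum_{\nu\in\Gamma}|u_\nu|e^{\sigma\ell(\nu)}<\infty .$$
The mean of $u$ is $\overline u=u_0$. For a rationally independent $\omega\in\R^d$, the choice
\begin{equation}\label{qp}
\Gamma=\{\langle k,\omega\rangle:k\in\Z^d\},\qquad \ell(\langle k,\omega\rangle)=|k|=|k_1|+\dots+|k_d|
\end{equation}
gives the analytic quasi-periodic functions. We make two assumptions on \eqref{sys}.
\begin{itemize}
\item[(F)] The field $f=\sum_{\nu\in\Gamma}f_\nu(x,\varepsilon)e^{\I\nu t}$ is real for real $x$. There are $\sigma,r,p,C_f,\varepsilon_0>0$ such that, for $\varepsilon,\varepsilon'\in[0,\varepsilon_0)$, each $f_\nu(\cdot,\varepsilon)$ is holomorphic on the polydisc of radius $r$ about $x_0$ and satisfies there
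$$|f_\nu(x,\varepsilon)|\le C_fe^{-\sigma\ell(\nu)},\qquad |f_\nu(x,\varepsilon)-f_\nu(x,\varepsilon')|\le C_fe^{-\sigma\ell(\nu)}|\varepsilon^p-\varepsilon'^p|.$$
\item[(S)] $\overline f(x_0)=0$, the matrix $A=\partial_x\overline f(x_0)$ is invertible, and its purely imaginary eigenvalues are algebraically simple.
\end{itemize}
We say that $(\Gamma,\ell)$ has the \emph{averaging property} if the following holds for every system satisfying (F) and (S), in any dimension $n$. There is a measurable set $\mathcal E\subset(0,\varepsilon_0)$ with $\meas(\mathcal E\cap(0,\varepsilon))/\varepsilon\to1$ as $\varepsilon\to0$. For $\varepsilon\in\mathcal E$, system \eqref{sys} has an almost periodic solution $x^*(t,\varepsilon)$ with frequencies in $\Gamma$, and $x^*\to x_0$ uniformly in $t$ as $\varepsilon\to0$ in $\mathcal E$.

The quantity that decides this property is the following. For $\nu\in\Gamma\setminus\{0\}$, put
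\begin{equation}\label{H}
\varrho_\nu(x)=\min_{\mu\in\Gamma}\big(|x-\mu|+|\nu|\,\ell(\mu)\big),\qquad H(\nu)=\max_{0\le x\le1}\varrho_\nu(x).
\end{equation}
So $H(\nu)$ is a covering radius of $\Gamma$ in which a frequency $\mu$ costs $|\nu|\ell(\mu)$. We always have $\min\{1,|\nu|\}\le H(\nu)\le1$, and $H(\nu)$ can be far larger than the divisor $|\nu|$.

Our first main result is the following theorem. A maximum over the empty set is taken to be $0$.
\begin{theorem}\label{thA}
Suppose that there is a sequence $1=K_0<K_1<\cdots$, tending to infinity, such that
\begin{equation}\label{A}
\sum_{m\ge0}s_m<\infty,\qquad s_m=\frac{\log V(K_{m+1})}{K_m}+\max_{K_m\le\ell(\nu)<K_{m+1}}\frac{\log(1/H(\nu))}{\ell(\nu)} .
\end{equation}
Then $(\Gamma,\ell)$ has the averaging property. Moreover, for any $0<\sigma'<\sigma$, one can choose $\mathcal E$ and $x^*$ so that $\|x^*(\cdot,\varepsilon)-x_0\|_{\sigma'}\to0$.
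\end{theorem}

Condition \eqref{A} implies that $\log(1/H(\nu))=o(\ell(\nu))$. Without this, averaging breaks down completely.
\begin{theorem}\label{thB}
Suppose that
\begin{equation}\label{B}
\limsup_{\ell(\nu)\to\infty}\frac{\log(1/H(\nu))}{\ell(\nu)}>0 .
\end{equation}
Then there are $\sigma>0$ and $a,g\in\cA_\sigma$, with $a$ real and $\overline a=0$, such that for every $\varepsilon>0$ every solution of
\begin{equation}\label{cex}
\dot z=\varepsilon\big((\I+a(t))z+g(t)\big),\qquad z\in\mathbb C\simeq\R^2,
\end{equation}
is unbounded on $[0,\infty)$.
\end{theorem}
The averaged system of \eqref{cex} has an equilibrium with eigenvalues $\pm\I$, so (F) and (S) hold. Hence the averaging property fails under \eqref{B}.

In the quasi-periodic case $V$ grows polynomially, and one may take $K_{m+1}=\exp\sqrt{K_m}$ for large $m$. Along this tower of scales, Theorem \ref{thA} asks that $\sum s_m<\infty$, while Theorem \ref{thB} shows that $s_m\to0$ is necessary. We do not settle the case where $s_m\to0$ and \eqref{A} fails. In Gevrey classes there is no such gap.
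\begin{theorem}\label{thC}
Let $\ell=\ell_0^{\,\vartheta}$, where $\ell_0$ is a length and $0<\vartheta<1$. Assume that the counting function of $\ell$ satisfies $\sum_m2^{-m}\log V(2^m)<\infty$. Then $(\Gamma,\ell)$ has the averaging property if and only if
\begin{equation}\label{G}
\log^+(1/|\nu|)=o(\ell(\nu))\qquad\text{as }\ell(\nu)\to\infty .
\end{equation}
\end{theorem}
For quasi-periodic systems of Gevrey index $1/\vartheta$ in the angles, the exact condition is therefore $\log^+(1/|\langle k,\omega\rangle|)=o(|k|^\vartheta)$.

For analytic systems, we show in Section \ref{sec2} that two frequencies need no arithmetic condition, whereas three do. A symplectic structure does not remove this difference.
\begin{theorem}\label{thD}
Let $d\ge3$. Let $\mathcal B$ be the space of functions on $\mathbb T^d=\R^d/2\pi\Z^d$ with $\sum|g_k|e^{|k|}<\infty$, and let $\mathcal B_0$ be its subspace of real functions with mean zero. For a residual set of $(\omega,a,g)\in\R^d\times\mathcal B_0\times\mathcal B$, the Hamiltonian system
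\begin{equation}\label{ham}
\dot z=\varepsilon\big(\I(1+a(\omega t))z+g(\omega t)\big)
\end{equation}
has no solution bounded on $[0,\infty)$, for any $\varepsilon>0$.
\end{theorem}

KAM theory for two Liouvillean frequencies goes back to Avila, Fayad and Krikorian \cite{AFK} and Hou and You \cite{HY}. Wang, You and Zhou \cite{WYZ} obtained response solutions of forced harmonic oscillators for every frequency vector $(1,\alpha)$. Lou and Geng \cite{LG} treated reversible systems, and Zhang and Xu \cite{ZX} treated the systems of Jorba and Sim\'o with such frequencies. The two-frequency case of Theorem \ref{thA} is the counterpart of these results for averaging, where the normal frequencies tend to zero with $\varepsilon$. For more frequencies, Xu, You and Zhou \cite{XYZ} and Cheng and Wang \cite{CW} reached certain non-Brjuno vectors in Hamiltonian problems. The paper \cite{XYZ} also reports a result of Avila and Jitomirskaya on positive Lyapunov exponents of multi-frequency Schr\"odinger cocycles, which is an obstruction to reducibility. Theorems \ref{thB} and \ref{thD} exclude all bounded solutions of a forced system, for all parameters. Almost periodic KAM theory under Diophantine or Brjuno type conditions is developed, for example, in \cite{Po,Bo,MP,CMP}. To our knowledge, the criterion in terms of $H$, its converse and the characterization \eqref{G} are new.

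We use several known ideas. Keeping a time-dependent diagonal term in the normal form comes from \cite{AFK,WYZ}. Removing one part of it by an exponential factor and treating the rest by diagonal dominance appears in \cite{KWYZ,XYZ}. Our Newton scheme is written without changes of variables, as in \cite{LGJV}. The contrast between two and three frequencies is familiar from the constructions of Yoccoz \cite{Yo} and Fayad \cite{Fa}. Periodic approximations of $\omega$ were used in KAM theory by Bounemoura and Fischler \cite{BF}.

The paper is organized as follows. Section \ref{sec2} contains applications. Sections \ref{sec3} to \ref{sec6} prove Theorems \ref{thA} to \ref{thD}, in that order. The properties of $H$ are proved in the appendix.

\section{Applications}\label{sec2}
\subsection{Analytic quasi-periodic systems}
We write $\log_q$ for the $q$-fold iterated logarithm.
\begin{theorem}\label{thqp}
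Let $(\Gamma,\ell)$ be given by \eqref{qp}.
\begin{enumerate}
\item[{\rm(1)}] If $d=2$, the averaging property holds for every rationally independent $\omega$.
\item[{\rm(2)}] For any $d$, it holds if $\omega$ is a Brjuno vector. It also holds if, for some $q\ge1$,
$$|\langle k,\omega\rangle|\ge\exp\big(-|k|/\log_q|k|\big)\qquad\text{for all large }|k|.$$
\item[{\rm(3)}] For every $d\ge3$ and $\beta>0$, there is an $\omega$ that satisfies $|\langle k,\omega\rangle|\ge e^{-\beta|k|}$ for all large $|k|$ and for which the conclusion of Theorem \ref{thB} holds.
\end{enumerate}
\end{theorem}
\begin{proof}
Here $V(N)\le(2N+1)^d$.

(1) Let $\nu=\langle k,\omega\rangle\ne0$, with $k_2\ne0$ say. The vector $\omega-(0,\nu/k_2)=\omega_1(1,-k_1/k_2)$ lies in $T^{-1}\Z^2$, where $T=|k_2/\omega_1|$. Lemma \ref{lemH}(3) gives $H(\nu)\ge c/|k|$ with $c=c(\omega)>0$. So \eqref{A} holds with $K_m=2^m$.

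(2) We use $H(\nu)\ge\min\{1,|\nu|\}$. For a Brjuno vector, take $K_m=2^m$. In the other case, take $K_1=100$ and $K_{m+1}=\exp\sqrt{K_m}$. Then $K_{m+2}\ge e^{K_m}$ for $m\ge1$, so $\log_qK_{m+2q}\ge K_m$. Hence $s_m\le CK_m^{-1/2}+1/\log_qK_m$ for large $m$, and this is summable.

(3) Choose $\alpha\in(0,1)$ whose convergents $p_m/q_m$ satisfy $q_{m+1}e^{-\beta q_m/2}\to1$. Then $|k_1+k_2\alpha|\ge e^{-\beta|k|}$ for large $|k|$. Also, $\nu_m=q_m\alpha-p_m$ satisfies $|\nu_m|\le e^{-\beta(p_m+q_m)/5}$ for large $m$. By the Borel--Cantelli lemma, we can choose $\omega=(1,\alpha,\omega_3,\dots,\omega_d)$ and $\gamma>0$ so that
$$|\langle k,\omega\rangle|\ge\gamma|k|^{-d-1}\qquad\text{whenever }(k_3,\dots,k_d)\ne0.$$
For $Q\ge1$, Dirichlet's theorem gives $\mu=k_1+k_3\omega_3$ with $k_3\neq0$, $|\mu|\le1/Q$ and $\ell(\mu)\le CQ$. By Lemma \ref{lemH}(2), $H(\nu)\le1/Q+C|\nu|Q^{d+2}$. Optimizing in $Q$ gives $H(\nu_m)\le C|\nu_m|^{1/(d+3)}$, and \eqref{B} follows.
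\end{proof}

\begin{remark}
The systems $\dot x=\varepsilon^af+\varepsilon^bg$, $0<a<b$, of \cite[Theorem 1.2]{XLJ} take the form \eqref{sys} with the new parameter $\varepsilon^a$ and with $p=\min\{b-a,1\}/a$. Taking a power of the parameter preserves density one at $0$. So Theorem \ref{thqp} applies to these systems too.
\end{remark}

\subsection{Modules that are not finitely generated}
\begin{theorem}\label{thap}
Condition \eqref{A}, and hence the averaging property, holds in the following cases.
\begin{enumerate}
\item[{\rm(1)}] $\Gamma$ is generated by $\omega_1,\omega_2,\dots$, and $\ell(\sum k_j\omega_j)=\sum\varpi_j|k_j|$, where $\varpi_j\ge(\log(j+2))^b$ for some $b>2$. This holds for almost every $\omega\in[1,2]^{\mathbb N}$ with respect to product measure.
\item[{\rm(2)}] $\Gamma=\bigcup_mq_m^{-1}\Z$, where $q_m$ divides $q_{m+1}$. For $\nu\ne0$, $\ell(\nu)=|\nu|+\varpi_m$, with $m$ the least index such that $q_m\nu\in\Z$. Here $1\le\varpi_m\uparrow\infty$ and $\sum(\log q_m)/\varpi_m<\infty$.
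\end{enumerate}
\end{theorem}
\begin{proof}
Take $K_m=2^m$ in both cases.

(1) For $s>0$, we have
$$V(N)\le e^{sN}\prod_j\Big(1+\frac2{e^{s\varpi_j}-1}\Big),\qquad\text{so}\qquad \log V(N)\le sN+\frac2s\sum_je^{-s\varpi_j/2}.$$
Take $s=4(\frac12\log N)^{1-b}$. The terms with $j+2\ge\sqrt N$ are at most $(j+2)^{-2}$, so the last sum is at most $\sqrt N+1$. Hence $\log V(N)\le CN(\log N)^{1-b}$.

For $k\ne0$, the event $|\langle k,\omega\rangle|<V(\ell(k))^{-2}$ has probability at most $2V(\ell(k))^{-2}$. These probabilities are summable, by \eqref{sumV} below. So almost every $\omega$ is rationally independent and lies in only finitely many of these events. For such $\omega$, we get $s_m\le Cm^{1-b}$ for large $m$.

(2) Let $Q(N)$ be the largest $q_m$ with $\varpi_m\le N$, or $1$ if there is none. Then $V(N)\le3NQ(N)$, and $|\nu|\ge1/Q(\ell(\nu))$ for $\nu\neq0$. It remains to note that $\sum_j2^{-j}\log Q(2^j)\le2\sum_m(\log q_m)/\varpi_m$.
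\end{proof}

\subsection{Second-order systems and forced oscillators}
\begin{theorem}
Assume \eqref{A}, and let $F(t,x,y,\varepsilon)$ satisfy {\rm(F)} near $(x,y)=(x_0,0)$.
\begin{enumerate}
\item[{\rm(1)}] Suppose that $\overline F(x_0,0)=0$, and that $\partial_x\overline F(x_0,0)$ is invertible and its negative eigenvalues are simple. Then the conclusion of Theorem \ref{thA} holds for $\ddot x=\varepsilon F(t,x,\dot x,\varepsilon)$.
\item[{\rm(2)}] Let $x_0=0$, and let $B$ be an invertible real matrix whose positive eigenvalues are simple. Then $\ddot x+\xi^2Bx=\varepsilon F(t,x,\dot x,\varepsilon)$ has a response solution for all $\xi$ in a subset of $[1,2]$ whose measure tends to $1$ as $\varepsilon\to0$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) As in \cite{XLJ}, put $\varepsilon=\epsilon^2$ and $\dot x=\epsilon y$. Then $\dot y=\epsilon F(t,x,\epsilon y,\epsilon^2)$. The eigenvalues of the averaged linearization are the square roots of those of $\partial_x\overline F(x_0,0)$. So (F) and (S) hold.

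(2) Put $\dot x=\xi y$. The first-order system is an $O(\varepsilon)$ perturbation of the linear system with matrix $\xi A$, where $A=\left(\begin{smallmatrix}0&I\\-B&0\end{smallmatrix}\right)$. Apply Proposition \ref{KAM} below with $\eta=1$, $y_0=0$ and $U_0=P$.
\end{proof}

\section{Proof of Theorem \ref{thA}}\label{sec3}
Write $\varepsilon=\eta\xi$ with $0<\eta\le1$ and $\xi\in[1,2]$. With $y=x-x_0$, system \eqref{sys} becomes
\begin{equation}\label{res}
Dy=F(t,y,\xi),\qquad D=\eta^{-1}\partial_t,\qquad F=\xi f(t,x_0+y,\eta\xi).
\end{equation}
We solve \eqref{res} by a Newton scheme whose estimates are uniform in $\eta$. At the same time we bring the linearized equation to block diagonal form, with time-dependent entries.

The main point is how to treat a Fourier mode $\nu$ of such an entry. At fine enough truncation scales, the mode can be integrated at an affordable cost. At coarser scales it only widens the resonances. The number $H(\nu)$ measures whether the widened resonances still leave room for the parameter.

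In this section, Fourier coefficients are Lipschitz functions of $\xi$ on a closed set $\cO\subset[1,2]$. In the definition of $\|u\|_\sigma$, the number $|u_\nu|$ now means the supremum plus the Lipschitz constant. For vectors and matrices we add the norms of the entries. These norms are submultiplicative, and they do not increase when $\cO$ shrinks. Let $\cT_N$ be the truncation to frequencies in $\Gamma_N$. Then
\begin{equation}\label{tail}
\|u-\cT_Nu\|_{\sigma-s}\le e^{-sN}\|u\|_\sigma .
\end{equation}
By (S), there is a complex matrix $P$ with
$$P^{-1}AP=\Lambda=\diag(A^0,\I\beta_1,\dots,\I\beta_{n_0}),$$
where $A^0$ has no eigenvalue on $\I\R$ and the $\beta_k$ are real, nonzero and distinct. ``Block diagonal'' refers to this decomposition.

\begin{proposition}\label{KAM}
Assume \eqref{A}. Fix $A$, $P$ and numbers $\sigma_0>\sigma'>0$, $r>0$, $C_0>0$. There is a constant $C_1$ such that, for every sufficiently small $\kappa>0$, there is $\delta_*>0$ with the following property.

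Let $0<\eta\le1$. Let $F=\sum_{\alpha\in\mathbb N^n}F_\alpha(t,\xi)y^\alpha$ be real, with $\|F_\alpha\|_{\sigma_0}\le C_0r^{-|\alpha|}$ on $[1,2]$. Suppose that a real vector $y_0$ and a matrix $U_0$, both trigonometric polynomials in $t$, satisfy
\begin{equation}\label{init}
\begin{gathered}
\|y_0\|_{\sigma_0}\le\kappa,\qquad\|U_0-P\|_{\sigma_0}\le\kappa,\\
\|Dy_0-F(y_0)\|_{\sigma_0}\le\delta_*,\qquad\|DU_0+\xi U_0\Lambda-\partial_yF(y_0)U_0\|_{\sigma_0}\le\delta_* .
\end{gathered}
\end{equation}
Then there is a closed set $\cO\subset[1,2]$ with $\meas([1,2]\setminus\cO)\le C_1\kappa$, on which $Dy=F(t,y,\xi)$ has a real solution with $\|y\|_{\sigma'}\le2\kappa$.
\end{proposition}

Below, $C$ denotes constants that depend only on $(\Gamma,\ell)$ and on the data fixed in the proposition. We take $\kappa$ so small that $C\kappa\le1$ for each of the finitely many such constants that occur.

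\subsection{Fundamental averaging lemma}
\begin{lemma}\label{avg}
Assume {\rm(F)} and {\rm(S)}, and let $0<\sigma_0<\sigma$. The field $F$ in \eqref{res} satisfies $\|F_\alpha\|_{\sigma_0}\le C_0r^{-|\alpha|}$, with $C_0$ independent of $\eta$. For any $\kappa,\delta_*>0$ and all sufficiently small $\eta$, there are $y_0$ and $U_0$ satisfying \eqref{init}.
\end{lemma}
\begin{proof}
Let $F^0=\xi f(t,x_0+y,0)$. Cauchy's inequalities and (F) give the bound on $F_\alpha$. They also give $\|F_\alpha-F^0_\alpha\|_{\sigma_0}\le C_0\eta^pr^{-|\alpha|}$, after enlarging $C_0$.

The functions $\phi=f(\cdot,x_0,0)$ and $\Phi=\partial_xf(\cdot,x_0,0)-A$ have mean zero. Put
$$y_0=\xi D^{-1}\cT_N\phi,\qquad U_0=(I+\xi D^{-1}\cT_N\Phi)P,$$
where $D^{-1}$ multiplies the coefficient of $e^{\I\nu t}$ by $\eta/(\I\nu)$. For fixed $N$, both $y_0$ and $U_0-P$ are $O(\eta)$. As $\eta\to0$, the two errors in \eqref{init} therefore converge in the norm $\|\cdot\|_{\sigma_0}$ to $\xi(\cT_N\phi-\phi)$ and $\xi(\cT_N\Phi-\Phi)P$. Choose first $N$ large and then $\eta$ small.
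\end{proof}

\subsection{Scales and the homological equation}\label{scales}
List the elements of $\Gamma$ in order of length. The $i$-th one has $V(\ell(\nu))\ge i$, so
\begin{equation}\label{sumV}
\sum_{\nu\ne0}V(\ell(\nu))^{-2}\le1 .
\end{equation}
Counting the multiples of one nonzero frequency also gives $V(N)\ge cN$ for some $c>0$. For $\nu\ne0$, put
$$w_\nu=\kappa V(\ell(\nu))^{-2},\qquad q_\nu=w_\nu H(\nu),\qquad L_\nu=\eta q_\nu/|\nu| .$$
The number $L_\nu$ is the truncation scale beyond which the mode $\nu$ will be integrated. By \eqref{sumV} and the definition of $s_m$,
\begin{equation}\label{q}
\sum_{\nu\neq0} q_\nu\le\sum_{\nu\neq0} w_\nu\le\kappa,\qquad q_\nu\ge\kappa e^{-2s_m\ell(\nu)}\quad\text{if }K_m\le\ell(\nu)<K_{m+1}.
\end{equation}

Let $N_j=(5/4)^jN_0$, with $N_0\ge1$ to be chosen. Define $m_j$ by $K_{m_j}\le N_j<K_{m_j+1}$, and set
\begin{align*}
\rho_j&=\max\big(\{V(N_j)^{-2}\}\cup\{q_\nu:L_\nu\ge N_j\}\big),\\
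\psi_j&=\log\frac{V(K_{m_j+1})}{\kappa}+2\sum_{m<m_j}s_mK_{m+1}+\sum_{L_\nu<N_j}w_\nu L_\nu .
\end{align*}
The sequence $\psi_j$ is nondecreasing. Since $\sum_{N_j\ge X}N_j^{-1}\le5/\max\{X,N_0\}$ for every $X>0$,
$$\sum_j\frac{\psi_j}{N_j}\le\frac{5\log(1/\kappa)}{N_0}+5\sum_{m\ge m_0}s_m+10\sum_{m\ge0}s_m\min\Big\{1,\frac{K_{m+1}}{N_0}\Big\}+5\kappa .$$
By \eqref{A}, the first three terms tend to $0$ as $N_0\to\infty$. So we can fix $N_0$, depending on $\kappa$ but not on $\eta$, such that $\sum_{m\ge m_0}s_m\le\kappa$ and
\begin{equation}\label{psi}
\sum_j\frac{\psi_j}{N_j}\le6\kappa,\qquad\sum_j\frac1{V(N_j)}\le\kappa,\qquad e^{\psi_j}\ge\frac{V(N_j)}\kappa .
\end{equation}
In particular, $\sum_je^{-\psi_j}\le\kappa$, and every constant $C$ is at most $e^{\psi_j}$.

Finally, define
\begin{gather*}
E_j=50\sum_{i\ge j}(2/3)^{i-j}\psi_i,\qquad\delta_j=e^{-E_j},\\
\sigma_{j+1}=\sigma_j-\frac{E_j}{N_j}-6\sum_{m_j\le m<m_{j+1}}s_m .
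\end{gather*}
Then
\begin{equation}\label{E}
\delta_j\le e^{-50\psi_j},\qquad\delta_j^{3/2}\le\delta_{j+1},\qquad e^{-(\sigma_j-\sigma_{j+1})N_j}\le\delta_j .
\end{equation}
Moreover, $\sum_jE_j/N_j\le300\sum_i\psi_i/N_i\le1800\kappa$. For small $\kappa$, it follows that $\sigma_j>\sigma'$ for all $j$ and that $E_0\le N_0$. We take $\delta_*=e^{-N_0}$, so that $\delta_*\le\delta_0$.

\begin{lemma}\label{hom}
Let $\beta$ be one of the numbers $\beta_k$ or $\beta_k-\beta_l$ with $k\ne l$. Let
\begin{equation}\label{lam}
\lambda=\I\beta\xi+\sum_{i<j}\zeta_i,\qquad\zeta_i=\cT_{N_i}\zeta_i,\qquad\|\zeta_i\|_{\sigma_i}\le e^{-10\psi_i}.
\end{equation}
Assume that, on $\cO$,
\begin{equation}\label{mel}
|\I\mu/\eta-\overline\lambda(\xi)|\ge\rho_j\qquad\text{for all }\mu\in\Gamma_{N_j}.
\end{equation}
Then for every $g\in\cA_{\sigma_j}$ there is $u$, with $u,Du\in\cA_{\sigma_j}$, such that
$$\|u\|_{\sigma_j}\le e^{7\psi_j}\|g\|_{\sigma_j},\qquad\|(D-\lambda)u-g\|_{\sigma_{j+1}}\le e^{7\psi_j}\delta_j\|g\|_{\sigma_j}.$$
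\end{lemma}
\begin{proof}
We first find a splitting
\begin{equation}\label{split}
\lambda-\overline\lambda=Db+a,\qquad\|b\|_{\sigma_j}\le\psi_j,\qquad\|a\|_{\sigma_j}\le2\kappa\rho_j^2,
\end{equation}
in which $b$ is a trigonometric polynomial.

If $i<j$ and $m_i=m_j$, then $e^{\psi_i}\ge V(K_{m_j+1})\ge V(N_j)$. The sum of the corresponding terms $\zeta_i-\overline{\zeta_i}$ has norm at most $V(N_j)^{-9}\sum_ie^{-\psi_i}\le\kappa\rho_j^2$. We put this sum into $a$.

Let $c=\sum_{m_i<m_j}(\zeta_i-\overline{\zeta_i})$ be what remains. We claim that
\begin{equation}\label{mode}
|c_\nu|e^{\sigma_j\ell(\nu)}\le q_\nu^3\qquad(\nu\ne0).
\end{equation}
Let $K_m\le\ell(\nu)<K_{m+1}$. A term $\zeta_i$ contributes to $c_\nu$ only if $m\le m_i$. Its contribution to the left side of \eqref{mode} is at most $e^{-10\psi_i}e^{-(\sigma_i-\sigma_j)\ell(\nu)}$. There are two cases.
\begin{itemize}
\item If $m<m_i$, then $e^{-\psi_i}\le\kappa e^{-2s_mK_{m+1}}\le q_\nu$ by \eqref{q}.
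\item If $m=m_i$, then $\sigma_i-\sigma_j\ge6s_m$ because $m_j>m_i$. Hence $e^{-3\psi_i}e^{-(\sigma_i-\sigma_j)\ell(\nu)}\le q_\nu^3$, again by \eqref{q}.
\end{itemize}
In both cases the contribution is at most $e^{-\psi_i}q_\nu^3$. Summing over $i$ proves \eqref{mode}.

The modes of $c$ with $L_\nu\ge N_j$ satisfy $q_\nu\le\rho_j$. Their total norm is at most $\rho_j^2\sum q_\nu\le\kappa\rho_j^2$, and we put them into $a$ as well. We integrate the other modes to define $b$. Then
$$\|b\|_{\sigma_j}\le\sum_{L_\nu<N_j}\frac{\eta q_\nu^3}{|\nu|}\le\sum_{L_\nu<N_j}w_\nu L_\nu\le\psi_j .$$
This proves \eqref{split}.

The Lipschitz constant of $\overline\lambda$ is at most $|\beta|+\kappa$. By \eqref{mel}, the operator $(D-\overline\lambda)^{-1}\cT_{N_j}$ thus has norm at most $C\rho_j^{-2}$. Put $h=e^{-b}g$. For small $\kappa$, a Neumann series solves
$$(D-\overline\lambda)z=\cT_{N_j}(az+h),\qquad z=\cT_{N_j}z,$$
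with $\|z\|_{\sigma_j}\le2C\rho_j^{-2}\|h\|_{\sigma_j}$ and $\|az\|_{\sigma_j}\le\|h\|_{\sigma_j}$. The function $u=e^bz$ satisfies
\begin{equation}\label{resid}
(D-\lambda)u-g=-e^b(I-\cT_{N_j})(az+h).
\end{equation}
Both estimates now follow from $\|e^{\pm b}\|_{\sigma_j}\le e^{\psi_j}$, $\rho_j^{-2}\le e^{4\psi_j}$, \eqref{tail} and \eqref{E}.
\end{proof}

We also need to solve systems of the form
\begin{equation}\label{hyp}
(D-\xi B-B')u=g,\qquad\|B'\|_{\sigma_j}\le C\kappa,
\end{equation}
where $B$ is a fixed matrix with no eigenvalue on $\I\R$. The matrices $(\I s-\xi B)^{-1}$, $s\in\R$, are uniformly bounded and uniformly Lipschitz in $\xi$. So for small $\kappa$, a Neumann series gives an exact solution of \eqref{hyp}, with $\|u\|_{\sigma_j}\le C\|g\|_{\sigma_j}$ and $Du\in\cA_{\sigma_j}$.

\subsection{The KAM iterations}\label{iter}
We construct closed sets $[1,2]=\cO_0\supset\cO_1\supset\cdots$ and, on $\cO_j$, functions
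$$y_j,\qquad U_j=U_0(I+S_0)\cdots(I+S_{j-1}),\qquad M_j=\xi\Lambda+\sum_{i<j}Z_i .$$
Here $y_j$ is real, $Z_i=\cT_{N_i}Z_i$ is block diagonal, and $Dy_j,DU_j\in\cA_{\sigma_j}$. The errors are
$$X_j=Dy_j-F(y_j),\qquad Y_j=DU_j+U_jM_j-\partial_yF(y_j)U_j .$$
The induction hypothesis is
\begin{equation}\label{ind}
\begin{gathered}
\|X_j\|_{\sigma_j},\ \|Y_j\|_{\sigma_j}\le\delta_j,\\
\|y_{i+1}-y_i\|_{\sigma_i},\ \|S_i\|_{\sigma_i},\ \|Z_i\|_{\sigma_i}\le e^{-10\psi_i}\qquad(i<j).
\end{gathered}
\end{equation}
For $j=0$ it follows from \eqref{init}. It implies $\|y_j\|_{\sigma_j}\le2\kappa$ and $\|U_j^{\pm1}\|_{\sigma_j}\le C$. The bounds on $F_\alpha$ show that $F$ and its first two derivatives in $y$ are bounded by $C$ on the ball $\|y\|_{\sigma_j}\le r/2$.

Write $M_j=\diag(M_j^0,\lambda_j^1,\dots,\lambda_j^{n_0})$. Each of the functions $\lambda_j^k$ and $\lambda_j^k-\lambda_j^l$, $k\neq l$, has the form \eqref{lam}. Let $\cO_{j+1}$ be the set of $\xi\in\cO_j$ at which all of them satisfy \eqref{mel}.

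\begin{lemma}
If \eqref{ind} holds at step $j$, then the construction can be continued on $\cO_{j+1}$ so that \eqref{ind} holds at step $j+1$.
\end{lemma}
\begin{proof}
Put $\Psi=e^{7\psi_j}$ and $\delta=\delta_j$. We first correct the solution. Apply Lemma \ref{hom} to the scalar components and \eqref{hyp} to the block $M_j^0$. This gives $v$ with
$$(D-M_j)v=-U_j^{-1}X_j+\mathcal R_1,\qquad\|v\|_{\sigma_j}\le C\Psi\delta,\qquad\|\mathcal R_1\|_{\sigma_{j+1}}\le C\Psi\delta^2 .$$
By the definition of $Y_j$,
$$(D-\partial_yF(y_j))(U_jv)=-X_j+U_j\mathcal R_1+Y_jv .$$
Set $y_{j+1}=y_j+\operatorname{Re}(U_jv)$. Taking real parts does not increase our norms. Since $X_j$ and $\partial_yF(y_j)$ are real,
$$X_{j+1}=\operatorname{Re}(U_j\mathcal R_1+Y_jv)-\big[F(y_{j+1})-F(y_j)-\partial_yF(y_j)(y_{j+1}-y_j)\big].$$
Hence $\|X_{j+1}\|_{\sigma_{j+1}}\le C\Psi^2\delta^2$.

Next we correct the frame. Define $G$ by
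$$U_jG=DU_j+U_jM_j-\partial_yF(y_{j+1})U_j .$$
Then $\|G\|_{\sigma_j}\le C\Psi\delta$. Let $G^{\rm d}$ be the block diagonal part of $G$, and put $Z_j=-\cT_{N_j}G^{\rm d}$. We look for $S_j$, with zero diagonal blocks, such that
$$DS_j+S_jM_j-M_jS_j=-(G-G^{\rm d})+\mathcal R_2 .$$
For $k,l\ge1$ and $k\ne l$, the operator acting on the $(k,l)$ entry is $D-(\lambda_j^k-\lambda_j^l)$, so Lemma \ref{hom} applies. The blocks $(0,l)$ and $(k,0)$ lead to \eqref{hyp}, with $B=A^0-\I\beta_l$ and $B=\I\beta_k-(A^0)^\top$ respectively. We obtain
$$\|S_j\|_{\sigma_j}\le C\Psi^2\delta,\qquad\|\mathcal R_2\|_{\sigma_{j+1}}\le C\Psi^2\delta^2 .$$
Substituting $U_{j+1}=U_j(I+S_j)$ and $M_{j+1}=M_j+Z_j$ gives
$$Y_{j+1}=U_j\big[(I-\cT_{N_j})G^{\rm d}+\mathcal R_2+GS_j+S_jZ_j\big].$$
Hence $\|Y_{j+1}\|_{\sigma_{j+1}}\le C\Psi^3\delta^2$.

Finally, \eqref{E} gives $C\Psi^2\delta\le e^{-35\psi_j}$ and $C\Psi^3\delta^2\le e^{22\psi_j}\delta^2\le\delta^{3/2}\le\delta_{j+1}$. This proves \eqref{ind} at step $j+1$.
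\end{proof}

\subsection{Convergence of the iterative process}\label{conv}
Let $\cO=\bigcap_j\cO_j$. By \eqref{ind}, the functions $y_j$ converge on $\cO$, in the norm $\|\cdot\|_{\sigma'}$, to a real function $y$ with $\|y\|_{\sigma'}\le2\kappa$. Moreover, $Dy_j=F(y_j)+X_j$ converges to $F(y)$ uniformly in $t$. Hence $y$ is differentiable and $Dy=F(y)$.

\subsection{Measure estimates on the parameter set}\label{meas}
Fix one of the finitely many combinations $\lambda_j^k$ or $\lambda_j^k-\lambda_j^l$, and write it as in \eqref{lam}. The function $\operatorname{Im}\overline{\zeta_i}$ is defined on $\cO_{i+1}$. Extend it to $[1,2]$ without increasing its supremum or its Lipschitz constant; if $\cO_{i+1}$ is empty, take zero. Put
$$\varphi(\xi)=\beta\xi+\sum_{i\ge0}\operatorname{Im}\overline{\zeta_i}(\xi).$$
For small $\kappa$, we have $|\varphi|\le R:=2|\beta|+1$ and
\begin{equation}\label{bilip}
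|\varphi(\xi)-\varphi(\xi')|\ge\tfrac12|\beta|\,|\xi-\xi'| .
\end{equation}

Suppose that $\xi\in\cO_j$ violates \eqref{mel} for this combination. Since $\sum_{i\ge j}e^{-10\psi_i}\le e^{-9\psi_j}\le\rho_j$, there is $\mu\in\Gamma_{N_j}$ with $|\varphi(\xi)-\mu/\eta|<2\rho_j$. There are two cases.
\begin{itemize}
\item If $\rho_j=V(N_j)^{-2}$, then $\varphi(\xi)$ lies in a fixed union of intervals of total length at most $4/V(N_j)$.
\item Otherwise $\rho_j=q_\nu$ for some $\nu$ with $L_\nu\ge N_j$. Then $|\nu|\ell(\mu)\le\eta q_\nu$, and so
$$\varrho_\nu(\eta\varphi(\xi))<3\eta q_\nu=3\eta w_\nu H(\nu).$$
This condition does not involve $j$. By Lemma \ref{lemM}, it confines $\varphi(\xi)$ to a set of measure at most $12(2R+1)w_\nu$.
\end{itemize}
We sum over $j$ in the first case and over $\nu$ in the second. By \eqref{psi} and \eqref{q}, the excluded values of $\varphi$ lie in a set of measure at most $C\kappa$. Together with \eqref{bilip}, this gives $\meas([1,2]\setminus\cO)\le C_1\kappa$. Proposition \ref{KAM} is proved.

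\subsection{Proof of Theorem \ref{thA}}\label{fin}
\begin{proof}
Fix $\sigma_0\in(\sigma',\sigma)$. By Lemma \ref{avg}, for each small $\kappa$, Proposition \ref{KAM} applies to \eqref{res} for all sufficiently small $\eta$. So we can choose $\kappa_i\to0$ slowly enough that it applies with $\eta=2^{-i}$ and $\kappa=\kappa_i$ for all large $i$. Let $\cO^{(i)}$ be the resulting sets, and put $\mathcal E=\bigcup_i2^{-i}\cO^{(i)}$. For $\varepsilon\in2^{-i}\cO^{(i)}$, we have a solution with $\|x^*-x_0\|_{\sigma'}\le2\kappa_i$. For small $\varepsilon$,
$$\meas\big((0,\varepsilon)\setminus\mathcal E\big)\le\sum_{2^{-i}<\varepsilon}C_1\kappa_i2^{-i}=o(\varepsilon).\qedhere$$
\end{proof}

\section{Proof of Theorem \ref{thB}}\label{sec4}
A slow mode of $a$ amplifies nearly resonant forcing by a factor that is exponential in its period. Under \eqref{B}, every $\varepsilon$ is nearly resonant with a frequency that is short enough for this amplification to beat the decay of $g$. We choose $g$ at random to rule out cancellations for all $\varepsilon$ at once.

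\begin{proof}
{\it Step 1: the coefficient $a$.}
By \eqref{B}, there are $\sigma>0$ and frequencies $\nu_m>0$ with $\ell(\nu_m)\to\infty$ such that
$$H(\nu_m)\le\delta_m^2,\qquad\text{where }\delta_m=e^{-2\sigma\ell(\nu_m)} .$$
Lemma \ref{lemH}(1) gives $\nu_m\le\delta_m^2$. Put $T_m=2\pi/\nu_m$ and $R_m=\delta_m/\nu_m$. Then $R_m\ge1/\delta_m$ and $T_m\le2\pi R_m^2$. Passing to a sparse subsequence, we may assume that
$$\sum_m\delta_me^{\sigma\ell(\nu_m)}<\infty,\qquad T_m\sum_{i>m}\delta_i\le1,\qquad\|B_m^-\|_{2\sigma}=o(R_m),$$
where $B_m^-=\sum_{i<m}R_i(1-\cos\nu_it)$. Define
$$a(t)=-\sum_m\delta_m\sin\nu_mt,\qquad B(t)=-\int_0^ta(s)\,\mathrm ds .$$
Then $a\in\cA_\sigma$. On $[0,T_m]$, we have
$$B=B_m^-+R_m(1-\cos\nu_mt)+B_m^+,\qquad0\le B_m^+\le1 .$$

{\it Step 2: a necessary condition for boundedness.}
Fix an integer $M\ge1$. From now on $\varepsilon\in[1/M,M]$, and all $o(\cdot)$ terms are uniform in $\varepsilon$. Define the linear functional
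$$\cL_{m,\varepsilon}(g)=\int_0^{T_m}e^{-\I\varepsilon t+\varepsilon(B(t)-2R_m)}g(t)\,\mathrm dt .$$
On $[0,T_m]$ we have $-2R_m\le B-2R_m\le o(R_m)$. Therefore
\begin{equation}\label{Llip}
|\partial_\varepsilon\cL_{m,\varepsilon}(g)|\le e^{o(R_m)}\sup|g| .
\end{equation}
A solution of \eqref{cex} satisfies
$$\frac{\mathrm d}{\mathrm dt}\big(e^{-\I\varepsilon t+\varepsilon B}z\big)=\varepsilon e^{-\I\varepsilon t+\varepsilon B}g .$$
Also $B(0)=0$ and $B(T_m)=o(R_m)$. So if $|z|\le M$ on $[0,\infty)$, then for large $m$,
\begin{equation}\label{Lup}
|\cL_{m,\varepsilon}(g)|\le M^2\big(1+e^{\varepsilon B(T_m)}\big)e^{-2\varepsilon R_m}\le\theta_m:=e^{-R_m/M}.
\end{equation}

{\it Step 3: the functional is not small.}
By subadditivity, $\varrho_{\nu_m}(\varepsilon)\le MH(\nu_m)$. So there is $\mu'\in\Gamma$ with
$$|\varepsilon-\mu'|+\nu_m\ell(\mu')\le M\delta_m^2 .$$
Adding to $\mu'$ a multiple $j\nu_m$ with $|j|\le M\delta_mR_m+1$, we obtain $\mu\in\Gamma$ with
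$$|\mu-\varepsilon|\le\nu_m/2,\qquad\ell(\mu)\le M\delta_mR_m+(M\delta_mR_m+1)\ell(\nu_m)=o(R_m).$$
The test function $g_*=e^{-\varepsilon B_m^-}e^{\I\mu t}$ satisfies $\|g_*\|_{2\sigma}\le e^{o(R_m)}$. The substitution $\nu_mt=\pi+s$ gives
$$|\cL_{m,\varepsilon}(g_*)|=\frac1{\nu_m}\Big|\int_{-\pi}^\pi e^{\I(\mu-\varepsilon)s/\nu_m}\,e^{-\varepsilon R_m(1-\cos s)+\varepsilon B_m^+}\,\mathrm ds\Big| .$$
The real part of the integrand is nonnegative, and it is at least $\frac12e^{-M}$ for $|s|\le R_m^{-1/2}$. Since $R_m\le1/\nu_m$, we get $|\cL_{m,\varepsilon}(g_*)|\ge e^{-M}$. Expanding $g_*$ in its Fourier series, we conclude that
\begin{equation}\label{Llow}
\sup_{\nu\in\Gamma}|\cL_{m,\varepsilon}(e^{\I\nu t})|\,e^{-2\sigma\ell(\nu)}\ge e^{-o(R_m)} .
\end{equation}

{\it Step 4: the forcing $g$.}
Let $g=\sum_\nu X_\nu e^{-2\sigma\ell(\nu)}e^{\I\nu t}$, where the $X_\nu$ are independent and uniformly distributed in the complex unit disc. Then $\|g\|_\sigma\le\sum_\nu e^{-\sigma\ell(\nu)}<\infty$. Condition on all the variables except one that nearly attains the supremum in \eqref{Llow}. For each fixed $\varepsilon$ and each $\theta>0$, this gives
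$$\mathbb P\big(|\cL_{m,\varepsilon}(g)|\le\theta\big)\le\theta^2e^{o(R_m)} .$$
Take a $\theta_m$-net of $[1/M,M]$ with at most $2M/\theta_m$ points. Suppose that, for some $\varepsilon\in[1/M,M]$, equation \eqref{cex} has a solution bounded by $M$ on $[0,\infty)$. By \eqref{Llip} and \eqref{Lup}, some point $\varepsilon'$ of the net then satisfies $|\cL_{m,\varepsilon'}(g)|\le\theta_me^{o(R_m)}$. The probability of this is at most
$$2M\theta_m^{-1}\cdot\theta_m^2e^{o(R_m)}=e^{-R_m/M+o(R_m)},$$
which tends to $0$ as $m\to\infty$. Taking the union over $M$, we see that almost every $g$ has the required property.
\end{proof}

\section{Gevrey classes: proof of Theorem \ref{thC}}\label{sec5}
\begin{proof}
{\it Necessity.} We have $\ell(j\nu)\le|j|^\vartheta\ell(\nu)$. So Lemma \ref{lemH}(2), with $\mu=\nu$, gives $H(\nu)\le|\nu|+|\nu|^{1-\vartheta}\ell(\nu)$. If \eqref{G} fails, then \eqref{B} holds and Theorem \ref{thB} applies.

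{\it Sufficiency.} We prove Proposition \ref{KAM} with \eqref{A} replaced by the present hypotheses. We may assume $\sigma'\ge(1+\vartheta)\sigma_0/2$. In Subsection \ref{scales}, take instead
$$\psi_j=2\log\frac{V(N_j)}\kappa,\qquad\rho_j=V(N_j)^{-2},\qquad\sigma_{j+1}=\sigma_j-\frac{E_j}{N_j},$$
and define $E_j$ and $\delta_j$ by the same formulas as before. By the growth assumption, \eqref{psi} holds for large $N_0$, and \eqref{E} follows. Subsections \ref{iter} to \ref{fin} then apply without change, provided that Lemma \ref{hom} remains true. In Subsection \ref{meas}, only the first case occurs.

It remains to prove Lemma \ref{hom}. For $0\le y\le x$, we have $(x+y)^\vartheta\le x^\vartheta+\vartheta y^\vartheta$. Hence
$$\|uv\|_s\le\|u\|_s\|v\|_{\vartheta s}+\|u\|_{\vartheta s}\|v\|_s .$$
Put $\sigma_*=\vartheta\sigma_0$ and $\tau=(1-\vartheta)\sigma_0/2$, so that $\vartheta\sigma_j\le\sigma_*\le\sigma_j-\tau$. The last inequality for products shows that the norm
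$$\|u\|_\sharp=\|u\|_{\sigma_*}+\rho_j^2\|u\|_{\sigma_j}$$
is submultiplicative. It satisfies $\rho_j^2\|u\|_{\sigma_j}\le\|u\|_\sharp\le2\|u\|_{\sigma_j}$.

By \eqref{G}, there is $c>0$ such that $|\nu|/\eta\ge|\nu|\ge ce^{-\tau\ell(\nu)}$ for all $\nu\neq0$. We may assume $\kappa\le c$. Define $J$ by $e^{-\tau J}=\rho_j^2$, and put
$$b=D^{-1}\cT_J(\lambda-\overline\lambda),\qquad a=(I-\cT_J)\lambda .$$
Since $\|\lambda-\overline\lambda\|_{\sigma_j}\le\kappa$, we have
$$\|b\|_{\sigma_*}\le1,\qquad\|b\|_{\sigma_j}\le\rho_j^{-2},\qquad\|a\|_{\sigma_*}\le\kappa\rho_j^2,\qquad\|a\|_{\sigma_j}\le\kappa .$$
Thus $\|e^{\pm b}\|_\sharp\le C$ and $\|a\|_\sharp\le2\kappa\rho_j^2$.

Now put $h=e^{-b}g$ and sum the Neumann series of Lemma \ref{hom} in the norm $\|\cdot\|_\sharp$. This gives
$$\|z\|_\sharp\le C\rho_j^{-2}\|g\|_{\sigma_j},\qquad\|az+h\|_\sharp\le C\|g\|_{\sigma_j}.$$
For $u=e^bz$, identity \eqref{resid} then yields
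$$\|u\|_{\sigma_j}\le C\rho_j^{-4}\|g\|_{\sigma_j},\qquad\|(D-\lambda)u-g\|_{\sigma_{j+1}}\le C\rho_j^{-4}\delta_j\|g\|_{\sigma_j}.$$
Since $C\rho_j^{-4}\le e^{7\psi_j}$, the lemma holds.
\end{proof}

\begin{remark}
Condition \eqref{G} fails for some $\omega\in\R^2$. So Theorem \ref{thqp}(1) is special to the analytic class: it is false in every Gevrey class of index greater than one.
\end{remark}

\section{Hamiltonian systems: proof of Theorem \ref{thD}}\label{sec6}
\begin{proof}
For $\theta\in\mathbb T^d$ and $T\ge0$, put
$$J(\theta,T)=\int_0^T\exp\Big(-\I\varepsilon t-\I\varepsilon\int_0^ta(\theta+\omega s)\,\mathrm ds\Big)g(\theta+\omega t)\,\mathrm dt .$$
For an integer $M\ge2$, let $\mathcal Z_M$ be the set of triples $(\omega,a,g)$ for which some $\varepsilon\in[1/M,M]$ gives $|J(\theta,T)|\le M$ for all $\theta$ and $T$. This set is closed.

Suppose that $\omega$ is rationally independent and that \eqref{ham} has a solution bounded on $[0,\infty)$. Variation of constants gives $|J(\omega t_0,T)|\le2\sup|z|/\varepsilon$ for all $t_0,T\ge0$. The points $\omega t_0$ are dense in $\mathbb T^d$, so the triple belongs to some $\mathcal Z_M$. Rationally independent vectors form a residual set. It therefore suffices to show that $\mathcal Z_M$ has empty interior.

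Every nonempty open set contains a triple $(\omega,a_0,g)$ with the following properties:
\begin{itemize}
\item $a_0$ is a trigonometric polynomial;
\item the integer relations of $\omega$ are exactly the multiples of one primitive vector $k$, and $|k|>\deg a_0$.
\end{itemize}
Indeed, the hyperplanes $k^\perp$ with $k$ primitive and large meet every ball, and almost every point of $k^\perp$ has no other relation. Then $a_0=\langle\omega,\partial_\theta b\rangle$ for a real trigonometric polynomial $b$. Put $a=a_0+\delta\cos\langle k,\theta\rangle$, with $\delta>0$ so small that $(\omega,a,g)$ is still in the open set.

Fix $\varepsilon_*\in[1/M,M]$. Since $d-1\ge2$, the numbers $\langle l,\omega\rangle$, $l\in\Z^d$, are dense in $\R$. Choose $l$ with $|\langle l,\omega\rangle/\varepsilon_*-1|<\delta$. For $\varepsilon$ near $\varepsilon_*$, there is a smooth function $\phi(\varepsilon)$ with
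$$\varepsilon\big(1+\delta\cos\phi(\varepsilon)\big)=\langle l,\omega\rangle .$$
If $\langle k,\theta\rangle=\phi(\varepsilon)$, then $\lim_{T\to\infty}|J(\theta,T)|/T=|c(\varepsilon,g)|$, where
$$c(\varepsilon,g)=\sum_{j\in\Z}\big(e^{-\I\varepsilon b}g\big)_{l+jk}\,e^{\I j\phi(\varepsilon)} .$$
This expression is continuous in $(\varepsilon,g)$, linear in $g$ and smooth in $\varepsilon$.

For $g_*=e^{\I\varepsilon_*b}e^{\I\langle l,\theta\rangle}$, we have $c(\varepsilon_*,g_*)=1$. So $c(\varepsilon,g_*)\neq0$ on a compact neighborhood $I_*$ of $\varepsilon_*$. For any $g$, the numbers $\zeta\in\mathbb C$ such that $c(\varepsilon,g+\zeta g_*)=0$ for some $\varepsilon\in I_*$ lie on a smooth curve. They form a null set. Hence the functions $g$ for which $c(\cdot,g)$ has no zero on $I_*$ form an open dense subset of $\mathcal B$.

Finitely many such neighborhoods cover $[1/M,M]$. So an arbitrarily small change of $g$ makes $J$ unbounded for every $\varepsilon\in[1/M,M]$. The resulting triple is not in $\mathcal Z_M$.
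\end{proof}

\appendix
\section{Appendix}
The minimum in \eqref{H} is attained because the sets $\Gamma_N$ are finite. The function $\varrho_\nu$ is even, subadditive and $1$-Lipschitz, and $\varrho_\nu(0)=0$.

\begin{lemma}\label{lemH}
Let $\nu\in\Gamma\setminus\{0\}$.
\begin{enumerate}
\item[{\rm(1)}] $\min\{1,|\nu|\}\le H(\nu)\le1$.
\item[{\rm(2)}] For every $\mu\in\Gamma\setminus\{0\}$, $H(\nu)\le|\mu|+|\nu|\max_{0\le j\le1/|\mu|}\ell(j\mu)$.
\item[{\rm(3)}] In the case \eqref{qp}, suppose that $\max_i|\omega_i-\omega_i'|\le|\nu|$ for some $T>0$ and $\omega'\in T^{-1}\Z^d$. Then $H(\nu)\ge\min\{1,1/(2T)\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The choice $\mu=0$ in \eqref{H} gives the upper bound. At $x=\min\{1,|\nu|\}$, this choice costs $x$, and every other choice costs at least $|\nu|$.

(2) Approximate $x\in[0,1]$ by $j|\mu|$ with $j=\lfloor x/|\mu|\rfloor$.

(3) For $l\in\Z^d$, we have
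$$|x-\langle l,\omega\rangle|+|\nu||l|\ge|x-\langle l,\omega'\rangle|\ge\operatorname{dist}(x,T^{-1}\Z).$$
Take $x=\min\{1,1/(2T)\}$.
\end{proof}

\begin{lemma}\label{lemM}
For $\nu\ne0$, $0<\eta\le1$ and $w,R>0$,
$$\meas\{y\in[-R,R]:\varrho_\nu(\eta y)<3\eta wH(\nu)\}\le12(2R+1)w .$$
\end{lemma}
\begin{proof}
Put $c=3\eta wH(\nu)$ and $S=\{x\in[-R\eta,R\eta]:\varrho_\nu(x)<c\}$. By subadditivity,
$$\max_{[0,\eta]}\varrho_\nu\ge\frac{H(\nu)}{\lceil1/\eta\rceil}\ge\frac{\eta H(\nu)}2 .$$
By the intermediate value theorem, for each integer $0\le i\le1/(12w)$ there is $x_i\in[0,\eta]$ with $\varrho_\nu(x_i)=2ic$.

The translates $x_i+S$ are pairwise disjoint. Indeed, if $x_i+s=x_{i'}+s'$ with $s,s'\in S$, then
$$2c|i-i'|\le\varrho_\nu(x_i-x_{i'})\le\varrho_\nu(s)+\varrho_\nu(s')<2c .$$
There are at least $1/(12w)$ of these translates, and they lie in an interval of length $(2R+1)\eta$. Hence $\meas(S)\le12(2R+1)w\eta$. Dividing by $\eta$ gives the lemma.
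\end{proof}

\end{document}
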